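\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newenvironment{steps}[3]
  {\par\bigskip\noindent{\sffamily\bfseries Algorithm #1} (\textit{#2}) \textit{#3}%
   \begin{description}[noitemsep,topsep=4pt,leftmargin=2.2em]}
  {\end{description}\medskip}

\title{Counting by Divide-and-Color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Brand, Dell, and Husfeldt:
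  the number of copies of a $k$-vertex graph~$H$ in an $n$-vertex graph can be estimated to within a factor $1\pm\eps$ in randomized time $\eps^{-2}4^k n^{\pw(H)+1}\poly(k)$, where $\pw(H)$ is the pathwidth.
  We run the divide-and-color recursion with $4\cdot2^\ell$ random bipartitions for each piece of $\ell$ vertices.
  A direct induction shows that this gives every embedding of~$H$ a random weight of mean~$1$ and variance at most~$1$, and Chebyshev's inequality does the rest.
  The proof needs no exterior algebra, no determinants, and no exponential tail bounds.
  For $k$-paths in a graph with $m$ edges, the algorithm takes time $\eps^{-2}4^k(n+m)\poly(k)$ and only polynomial space.
\end{abstract}

\section{Introduction}

Two paths are disjoint exactly when some set of vertices contains the first and avoids the second.
If they have $\ell$ vertices between them, a random set does so with probability~$2^{-\ell}$.
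The divide-and-color method~\cite{KMRR,CLSZ} turns this into a recursive algorithm that finds a $k$-path in time $4^k\poly(n)$.
We show that the same recursion also counts, with no more repetitions than it needs to decide, up to a constant factor per level.

The recursive calls in our algorithm are not accurate, and we do not try to make them so.
We only ask that they be unbiased, with a second moment at most twice the square of the mean.
Combining two calls turns this $2$ into a~$4$, and averaging brings it back to $1+\frac44=2$.
Accuracy is bought once, after the recursion has finished.

\paragraph{Counting subgraphs approximately.}
Counting $k$-paths exactly is \#W[1]-hard~\cite{FG}, but Arvind and Raman~\cite{AR} showed that approximation is fixed-parameter tractable for all patterns of bounded treewidth.
Using color-coding~\cite{AYZ}, Alon \emph{et al.}~\cite{ADHHS} brought the dependence on~$k$ down to $(2e)^k$.
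Brand, Dell, and Husfeldt~\cite{BDH} reached $4^k$ for patterns of bounded pathwidth by computing in the exterior algebra.
The base has since dropped to $2.619$~\cite{LSZ} and, for paths and related patterns, to~$2$~\cite{Koana,PSZX}.
Each of these improvements needs further machinery.
Our aim is a simple proof, and we do not compete with their running times.

\paragraph{Our results.}
Write $\Sub(H,G)$ for the number of subgraphs of~$G$, induced or not, that are isomorphic to~$H$.
The graphs may be directed or undirected.
We prove the main theorem of~\cite{BDH} from first principles.

\begin{thm}[Counting subgraphs; {\cite[Theorem~1]{BDH}}]\label{thm:main}
  Given a graph~$H$ with $k$ vertices, a graph~$G$ with $n$ vertices, and $\eps>0$, a randomized algorithm can compute in time $\eps^{-2}4^k n^{\pw(H)+1}\poly(k)$ an integer~$\tilde N$ that satisfies
  \[
    |\tilde N-\Sub(H,G)|\le\eps\cdot\Sub(H,G)
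  \]
  with probability at least $99\%$.
\end{thm}

For paths we also recover their linear dependence on the size of~$G$, and we do without their exponential space.

\begin{thm}[Counting paths]\label{thm:paths}
  The number of $k$-paths in a directed graph with $n$ vertices and $m$ edges can be estimated, with the same guarantee, in time $\eps^{-2}4^k(n+m)\poly(k)$ and space $(n+m)\poly(k)$.
\end{thm}

The closest earlier work is that of Lokshtanov, Bj\"orklund, Saurabh, and Zehavi~\cite{LBSZ}, who already count paths by divide-and-color in polynomial space.
Their randomized algorithm has a factor $(k/\eps)^{O(\log k)}$ in place of $\eps^{-2}\poly(k)$, so it does not give either theorem.
The recursion is thus not ours.
Our contribution is its analysis in Lemma~\ref{lem:weights}, which removes that factor.

\subsection{Organization}

Section~\ref{sec:weights} defines a random weight for every sequence of vertices and bounds its first two moments.
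Section~\ref{sec:algorithm} sums these weights efficiently and proves Theorem~\ref{thm:paths}.
Section~\ref{sec:previous} compares the argument with earlier ones and records what it borrows.
Theorem~\ref{thm:main} uses the same algorithm on a different input, which we construct in Appendix~\ref{app:subgraphs}.

\subsection{Graphs, Walks, and Automata}\label{sec:automata}

Graphs have no loops or parallel edges, and an undirected edge stands for two opposite directed ones.
Let $V=V(G)$ and $n=|V|$.
We assume $1\le k\le n$ and $\eps\le1$, since the other cases are trivial.
As in~\cite{BDH}, time and space are measured on a RAM with $O(\log n)$-bit machine words.

A \emph{word} is a sequence of vertices, which we call its \emph{letters}.
It is \emph{simple} if its letters are distinct.
A \emph{$k$-walk} is a word $v_1\dots v_k$ in which every $v_iv_{i+1}$ is an edge, and a \emph{$k$-path} is a simple $k$-walk.

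All we need to know about walks is that they can be recognized from left to right with little memory.
An \emph{automaton} of length~$k$ has sets of states $Q_0=\{q_0\},Q_1,\dots,Q_k$.
Its $i$th layer is a list of \emph{transitions} $(q,v,q')\in Q_{i-1}\times V\times Q_i$, at most one for each pair $(q,v)$.
It \emph{accepts} $v_1\dots v_k$ if there are states $q_1,\dots,q_k$ such that $(q_{i-1},v_i,q_i)$ is a transition of layer~$i$ for every~$i$.
Its \emph{size} is $n$ plus the total number of states and transitions.

For $k$-walks, take $Q_1=\dots=Q_k=V$.
The first layer has a transition $(q_0,v,v)$ for each vertex~$v$, and every later layer has a transition $(u,v,v)$ for each edge~$uv$.
This automaton has size $O(k(n+m))$, and the simple words it accepts are the $k$-paths.

Let $A_i(v)$ be the $Q_{i-1}\times Q_i$ matrix with a $1$ in position $(q,q')$ if $(q,v,q')$ is a transition of layer~$i$, and $0$ elsewhere.
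The product $A_1(v_1)\cdots A_k(v_k)$ is a row vector.
Its entries sum to~$1$ if $v_1\dots v_k$ is accepted, and to~$0$ otherwise.

\section{Random Weights}\label{sec:weights}

\subsection{Definition}

Write a word~$W$ of length $\ell\ge2$ as $W'W''$, where $W'$ consists of the first $\lceil\ell/2\rceil$ letters.
A set $S\subseteq V$ \emph{splits}~$W$ if it contains every letter of~$W'$ and no letter of~$W''$.

A \emph{random weighting} of length~$\ell$ is a random function~$w$ on the words of length~$\ell$, defined recursively.
For $\ell=1$ it is the constant~$1$.
For $\ell\ge2$ and each $j\in\{1,\dots,4\cdot2^\ell\}$, draw a uniformly random set $S_j\subseteq V$ and random weightings $w_j'$ and~$w_j''$ of lengths $\lceil\ell/2\rceil$ and $\lfloor\ell/2\rfloor$, all independently.
Then put
\begin{equation}\label{eq:weight}
  w(W)=\frac14\sum_{j=1}^{4\cdot2^\ell}\,[S_j\text{ splits }W]\cdot w_j'(W')\cdot w_j''(W'')\,,
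\end{equation}
where the bracket is $1$ if the condition holds and $0$ otherwise.

\subsection{Properties}

\begin{lem}\label{lem:weights}
  If $W$ is not simple, then $w(W)=0$.
  If $W$ is simple, then $\E w(W)=1$ and $\E w(W)^2\le2$.
\end{lem}
\begin{proof}
  We use induction on~$\ell$; the case $\ell=1$ is clear.
  Let $Y_j$ be the $j$th term of the sum in~\eqref{eq:weight}.
  If a letter occurs twice in one half of~$W$, then that half has weight~$0$.
  If a letter occurs in both halves, then no set splits~$W$.
  Either way, every $Y_j$ is~$0$.

  If $W$ is simple, then $S_j$ splits it with probability~$2^{-\ell}$.
  The three factors of~$Y_j$ are independent, so $\E Y_j=2^{-\ell}$ and $\E Y_j^2\le2^{-\ell}\cdot2\cdot2$.
  The $Y_j$ are independent as well, and therefore
  \[
    \E w(W)=\tfrac14\cdot(4\cdot2^\ell)\cdot2^{-\ell}=1\,,\qquad
    \Var w(W)\le\tfrac1{16}\cdot(4\cdot2^\ell)\cdot(4\cdot2^{-\ell})=1\,.\qedhere
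  \]
\end{proof}

\section{Divide-and-Color}\label{sec:algorithm}

Fix an automaton of length~$k$ and size~$s$.

\subsection{Summing the Weights}

We cannot afford to list the accepted words, but we can add up their weights by following the recursion~\eqref{eq:weight}.

\begin{steps}{D}{Divide and color.}{%
  Given layers $a\le b$, a set $U\subseteq V$, and a row vector~$x$ indexed by~$Q_{a-1}$, the call $D(a,b,U,x)$ returns a row vector indexed by~$Q_b$.
  The length of the call is $\ell=b-a+1$.}
  \item[D1] (Single layer.) If $\ell=1$, return $\sum_{v\in U}xA_a(v)$.
  \item[D2] (Divide.) Set $c=\lfloor(a+b)/2\rfloor$ and $y=0$.
  \item[D3] (Color.) For $j=1,\dots,4\cdot2^\ell$: draw a uniformly random $S_j\subseteq V$, compute $z=D(a,c,U\cap S_j,x)$, and add $D(c+1,b,U\setminus S_j,z)$ to~$y$.
  \item[D4] (Normalize.) Return $y/4$.
\end{steps}

\begin{lem}\label{lem:correct}
  The sets drawn during a call of length~$\ell$ define a random weighting~$w$ of length~$\ell$, not depending on $U$ or~$x$, such that the call returns
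  \[
    \sum_{v_a,\dots,v_b\in U}w(v_a\dots v_b)\cdot xA_a(v_a)\cdots A_b(v_b)\,.
  \]
\end{lem}
\begin{proof}
  For $\ell=1$ this is Step~D1.
  For $\ell\ge2$, let $w_j'$ and $w_j''$ be the weightings that induction provides for the two calls in round~$j$.
  Each call uses fresh random bits, so \eqref{eq:weight} defines a random weighting~$w$.
  Substituting the result of the first call into that of the second, we see that round~$j$ adds
  \[
    \sum_{v_a,\dots,v_c\in U\cap S_j}\ \sum_{v_{c+1},\dots,v_b\in U\setminus S_j}
    w_j'(v_a\dots v_c)\,w_j''(v_{c+1}\dots v_b)\cdot xA_a(v_a)\cdots A_b(v_b)
  \]
  to~$y$.
  The double sum runs over exactly those words with letters in~$U$ that $S_j$ splits.
  Now sum over~$j$ and divide by~$4$.
\end{proof}

\begin{lem}\label{lem:time}
  The call $D(1,k,V,(1))$ takes time $4^ks\poly(k)$ and space $s\poly(k)$.
\end{lem}
\begin{proof}
  Let $T(\ell)$ be the number of leaves in the recursion tree of a call of length~$\ell$.
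  We show by induction on~$d$ that $T(\ell)\le4^\ell16^d$ whenever $\ell\le2^d$.
  We have $T(1)=1$.
  For $\ell\ge2$, both halves have length at most $2^{d-1}$ and at most $(\ell+1)/2$, so
  \[
    T(\ell)\le(4\cdot2^\ell)\cdot2\cdot4^{(\ell+1)/2}\,16^{d-1}=4^\ell16^d\,.
  \]
  With $d=\lceil\log_2k\rceil$, there are $O(4^kk^4)$ calls in all.
  Step~D1 is one pass over the transitions of a layer.
  Each call, together with the work that its parent does for it, thus costs $O(s)$ operations.
  The recursion has depth~$d$, and each level keeps only its current sets and $O(1)$ vectors.

  It remains to see that the numbers are short.
  Postpone the divisions in Step~D4 to a single division by $4^{k-1}$ at the end, so that all entries are nonnegative integers.
  With $r=4\cdot2^k$, a call of length~$\ell$ then multiplies the sum of the entries by at most $n^\ell r^{\ell-1}$, by induction on~$\ell$.
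  The input of every call arises from~$(1)$ through calls on disjoint intervals of layers.
  So no entry exceeds $(nr)^k$, and each fits into $O(k^2)$ machine words.
\end{proof}

\subsection{Approximate Counting}

\begin{steps}{A}{Average.}{%
  Given an automaton and~$\eps$, this algorithm estimates the number~$N$ of simple words that the automaton accepts.}
  \item[A1] (Sample.) Run $D(1,k,V,(1))$ independently $t=\lceil800/\eps^2\rceil$ times, and let $X_i$ be the sum of the entries of the $i$th result.
  \item[A2] (Round.) Return an integer $\tilde N$ nearest to $\bar X=(X_1+\dots+X_t)/t$.
\end{steps}

\begin{thm}\label{thm:automaton}
  Algorithm~A achieves $|\tilde N-N|\le\eps N$ with probability at least $99.5\%$.
  This guarantee can be had in time $\eps^{-2}4^ks\poly(k)$ and space $s\poly(k)$.
\end{thm}
\begin{proof}
  Let $\mathcal P$ be the set of simple accepted words.
  By Lemma~\ref{lem:correct}, $X_i$ is the total weight of the accepted words under a random weighting~$w$.
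  Lemma~\ref{lem:weights} and the Cauchy--Schwarz inequality give
  \[
    X_i=\sum_{W\in\mathcal P}w(W)\,,\qquad
    \E X_i=N\,,\qquad
    \E X_i^2\le N\sum_{W\in\mathcal P}\E w(W)^2\le2N^2\,.
  \]
  If $N=0$, the output is always~$0$.
  Otherwise $\Var\bar X\le N^2/t$, and Chebyshev's inequality shows that $|\bar X-N|>\eps N/2$ has probability at most $4/(t\eps^2)\le1/200$.
  Since $N$ is an integer, rounding moves $\bar X$ by at most $|\bar X-N|$, so it at most doubles the error.

  We may assume $\eps\ge n^{-k}/2$, because $N\le n^k$ and the guarantee for $\eps=n^{-k}/2$ already forces $\tilde N=N$.
  Then $t$ and the running sum of the $X_i$ fit into $\poly(k)$ machine words, and Lemma~\ref{lem:time} gives the time and space bounds.
\end{proof}

Applied to the automaton for $k$-walks from Section~\ref{sec:automata}, this proves Theorem~\ref{thm:paths}.

\section{Connection to Previous Work}\label{sec:previous}

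\subsection{Divide-and-Color}

The method is due to Kneis \emph{et al.}~\cite{KMRR} and Chen \emph{et al.}~\cite{CLSZ}; see also their joint paper~\cite{CKL}.
Algorithm~D is their recursion with counts in place of witnesses.
In particular, the $O(2^\ell)$ rounds and the idea of feeding the result for the first half into the second half come from there.

Lokshtanov \emph{et al.}~\cite{LBSZ} adapted the recursion to counting.
They keep the relative error small at every level, which costs a factor $\poly(k/\eps)$ in the number of rounds, and these factors multiply over the $\log k$ levels.
In Lemma~\ref{lem:weights} the factor is the constant~$4$.
Following the variance of an unbiased estimator through a recursion is itself a known idea.
Karger~\cite{Karger} uses it to estimate network unreliability, and Cen, Li, and Panigrahi~\cite[Lemma~3.3]{CLP} keep the relative variance at most~$1$ by induction, as we do.

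\subsection{Extensor-Coding and its Successors}

The outer argument in Theorem~\ref{thm:automaton}, with Cauchy--Schwarz followed by Chebyshev, is that of Brand \emph{et al.}~\cite{BDH}.
The difference lies in the weights.
They give each vertex a random vector in $\{\pm1\}^k$, and each word the squared determinant of its vectors, divided by~$k!$.
To bound the variance they need the fourth moment of a random determinant~\cite{NRR}, and to sum the weights they need a lift to an exterior algebra of dimension~$4^k$.
Lemmas~\ref{lem:weights} and~\ref{lem:correct} replace these two ingredients.
They also count the automorphisms of~$H$ with a quasipolynomial-time isomorphism test, where we run Algorithm~A a second time.

Koana~\cite{Koana} and Panolan \emph{et al.}~\cite{PSZX} obtain base~$2$ by keeping the exterior algebra and the random determinants and adding products of random matrices, which require a second fourth-moment estimate.
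The base $2.619$ of Lokshtanov, Saurabh, and Zehavi~\cite{LSZ} rests on a counting analogue of representative families.
All three use exponential space.
Pratt's approach through Waring rank~\cite{Pratt} uses polynomial space and handles bounded treewidth, but has base $4.075$.

\appendix

\section{Generalization to Subgraphs}\label{app:subgraphs}

To pass from paths to a general pattern~$H$, we replace the automaton for walks by one for homomorphisms, that is, for maps $V(H)\to V(G)$ that take edges to edges.

\subsection{Path Decompositions}

A \emph{path decomposition} of~$H$ is a sequence of subsets of~$V(H)$, called bags, such that each vertex lies in a nonempty interval of bags and the two ends of each edge share a bag.
The \emph{pathwidth} $\pw(H)$ is the least~$p$ for which there is one with all bags of size at most $p+1$.
Edge directions play no role here, and the neighbors of a vertex include both directions.

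The next lemma is standard.
It combines the vertex separation order~\cite{Kinnersley}, a recurrence that finds this order~\cite{BFKKT}, and the usual dynamic program for homomorphisms~\cite{DST}.
We include the proof.

\begin{lem}\label{lem:hom}
  Let $p=\pw(H)$.
  In time $(2^k+n^{p+1})\poly(k)$, we can number the vertices of~$H$ as $1,\dots,k$ and construct an automaton of size $O(kn^{p+1})$ that accepts $v_1\dots v_k$ if and only if $i\mapsto v_i$ is a homomorphism from $H$ to~$G$.
\end{lem}
\begin{proof}
  For $I\subseteq V(H)$, let $\partial I$ be the set of vertices in~$I$ that have a neighbor outside~$I$.
  We first claim that $V(H)$ has an order in which every prefix~$I$ satisfies $|\partial I|\le p$.
  Take an optimal path decomposition and sort the vertices by the first bag that contains them.
  Let $I$ be a proper prefix, and let $B$ be the first bag containing the next vertex.
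  A vertex of~$\partial I$ first appears no later than~$B$.
  It also shares a bag with a vertex outside~$I$, and that bag comes no earlier than~$B$.
  Hence $\partial I\subseteq B$.
  Since $B$ also contains the next vertex, $|\partial I|\le p$.

  An order that minimizes the largest $|\partial I|$ over its prefixes is found in time $2^k\poly(k)$ by tabulating
  \[
    f(\emptyset)=0\,,\qquad
    f(I)=\max\Bigl\{|\partial I|,\ \min_{u\in I}f(I\setminus\{u\})\Bigr\}
  \]
  and tracing back from $V(H)$.
  Number the vertices in this order, and put $B_0=\emptyset$ and $B_i=\partial\{1,\dots,i\}$.
  Then $|B_i|\le p$ and $B_i\subseteq B_{i-1}\cup\{i\}$.

  Let $Q_i$ be the set of all maps $B_i\to V$.
  For $q\in Q_{i-1}$ and $v\in V$, let $h$ be the extension of~$q$ by $i\mapsto v$.
  If $h$ is a homomorphism from the induced subgraph $H[B_{i-1}\cup\{i\}]$ to~$G$, add the transition $(q,v,h|_{B_i})$ to layer~$i$.
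  The only state that can be reached by reading $v_1\dots v_i$ is the restriction of $j\mapsto v_j$ to~$B_i$.
  An edge of~$H$ whose larger end is~$i$ has its other end in~$B_{i-1}$, so every edge is tested.
  Thus exactly the homomorphisms are accepted.

  Each layer has at most $n^{p+1}$ pairs $(q,v)$, and each takes time $\poly(k)$ given the adjacency matrix of~$G$.
  That matrix takes time $O(n^2)$ to build and is needed only if $H$ has an edge, in which case $p\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
  Let $N_G$ be the number of injective homomorphisms from $H$ to~$G$.
  For $G=H$, the number $N_H$ counts the automorphisms of~$H$.
  Each copy of~$H$ in~$G$ is the image of exactly $N_H$ injective homomorphisms, so $\Sub(H,G)=N_G/N_H$.

  The automaton of Lemma~\ref{lem:hom} accepts exactly $N_G$ simple words.
  Use Theorem~\ref{thm:automaton} with error $\delta=\eps/6$ to compute an estimate~$\tilde N_G$.
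  Do the same with $H$ in the role of~$G$ to compute~$\tilde N_H$.
  Since $k\le n$, both runs take time $\eps^{-2}4^kn^{\pw(H)+1}\poly(k)$.
  Return an integer nearest to $\tilde N_G/\tilde N_H$, or~$0$ if $\tilde N_H=0$.

  With probability at least $99\%$, both estimates have relative error at most~$\delta$.
  Their quotient is then $\Sub(H,G)$ times a factor between
  \[
    \frac{1-\delta}{1+\delta}\ge1-\frac\eps2
    \qquad\text{and}\qquad
    \frac{1+\delta}{1-\delta}\le1+\frac\eps2\,.
  \]
  Since $\Sub(H,G)$ is an integer, rounding at most doubles the error.
\end{proof}

\end{document}
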